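\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gq}{\overline{\mathcal{G}}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[Invariant Peano curves without iteration]{Invariant Peano curves of expanding Thurston maps without passing to an iterate}
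\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon S^2\to S^2$ be an expanding Thurston map of degree $d$. Meyer proved that $f^n$ is a factor of $z^{d^n}\colon S^1\to S^1$ for all large $n$. We show that no iterate is needed. More precisely, a Peano curve $\gamma\colon S^1\to S^2$ with $f\circ\gamma(z)=\gamma(z^D)$ exists if and only if $|D|\geq d$. We also exhibit a rational map whose Julia set is the sphere and none of whose iterates has an invariant Peano curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Thurston map} is a branched self-covering of $S^2$ all of whose critical points have finite orbits. It is \emph{expanding} if the iterated preimages of a Jordan curve through the postcritical points cut the sphere into arbitrarily small pieces. The rational examples are the postcritically finite maps with empty Fatou set. A \emph{Peano curve} is a continuous surjection $S^1\to S^2$.

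Meyer \cite[Theorem~1.1]{Me13} showed that every sufficiently high iterate $F$ of an expanding Thurston map has a Peano curve $\gamma$ with $F(\gamma(z))=\gamma(z^{\deg F})$. He asked whether the iterate is necessary, and considered it likely that it is \cite[Sections~1.3 and~10]{Me13}. Our main theorem says that it is not. It also determines all possible exponents.

\begin{theorem}\label{thm:main}
Let $f$ be an expanding Thurston map of degree $d$. Then there is a Peano curve $\gamma\colon S^1\to S^2$ with $f(\gamma(z))=\gamma(z^d)$ for all $z\in S^1$. More generally, for $D\in\Z$ there is a Peano curve $\gamma$ for which the diagram
\[
\xymatrix{
S^1\ar[r]^{z^D}\ar[d]_{\gamma} & S^1\ar[d]^{\gamma}\\
S^2\ar[r]_f & S^2
}
\]
commutes if and only if $|D|\geq d$.
\end{theorem}

The map $f$ may have periodic critical points or Thurston obstructions, and it need not have an invariant Jordan curve. Note that a single curve now serves for all iterates of $f$.

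As in Meyer's theorem, there is a homotopy $\Gamma\colon S^2\times[0,1]\to S^2$ from the identity to a map that equals $\gamma$ on the equator. This follows from the homotopy extension property, since $S^2$ is simply connected. Meyer remarks that for his curves $\Gamma$ can be taken to be a pseudo-isotopy. We do \emph{not} obtain this refinement: our curves may cross themselves.

Meyer also asked whether his theorem holds for every rational map with Julia set $S^2$ \cite[Open Problem~1]{Me13}. A short argument shows that it does not.

\begin{theorem}\label{thm:example}
There is a quadratic rational map $f$ with Julia set $\CDach$ such that no Peano curve $\gamma$ satisfies $f^n(\gamma(z))=\gamma(z^D)$ on $S^1$, for any $n\geq1$ and $|D|\geq2$.
\end{theorem}

\subsection{Earlier work}
Invariant Peano curves for $f$ itself were known under additional hypotheses. They exist when $f$ is a mating of two polynomials with dendrite Julia sets. The theorem of Rees, Shishikura, and Tan Lei provides many such maps in degree two, see \cite{Mi04}. Other sufficient conditions were given by Kameyama \cite{Ka} and by Meyer \cite{Me13,Me11}, see also Wilkerson \cite{Wi}. If $f$ is rational and has three postcritical points, then $f$ or $f^2$ is a mating \cite{Me11}. Meyer's curves have recently been studied in connection with zippers and CaTherine wheels \cite{CL,Lo,AHLZ}. There too, a general expanding Thurston map is first replaced by an iterate.

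Our proof uses Meyer's idea that the lifts of a curve can be reconnected at critical points. The remaining strategy is suggested by symbolic dynamics. There Boyle, Marcus, and Trow \cite{BMT} constructed factor maps between high powers of shifts of finite type of equal entropy, and Ashley \cite{As} removed the powers under a condition on periodic points. We do not use these theorems, but we use markers in the spirit of Krieger \cite{Kr}. Coding points by compositions of inverse branches is also standard, see the geometric coding trees of \cite{Pr} and the bimodules of \cite{Ne}.

\subsection{Consequences of Theorem~\ref{thm:main}}
A Thurston map $f$ that is a factor of $z^{\deg f}\colon S^1\to S^1$ is expanding \cite[Theorem~1.2]{Me13}. So we obtain a characterization of expansion in which no iterate appears.

\begin{cor}
A Thurston map of degree $d$ is expanding if and only if it is topologically conjugate to the quotient of $z^d\colon S^1\to S^1$ by a closed invariant equivalence relation.
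\end{cor}

\subsection{Outline}
In Section~\ref{sec:contr} the inverse branches of the iterates of $f$ are turned into contractions of a complete metric space. This space contains \emph{cusps}, which lie over the postcritical points.

To define $\gamma$ we label arcs of $S^1$ by inverse branches and compose the labels along orbits. Invariance is then automatic, and surjectivity holds because all branches are used. The difficulty is continuity. A change of label is harmless if the two labels agree at the point to which they are applied, and we arrange that this point is a cusp. So the curve has to pass through cusps at prescribed times, and these passages must in turn be produced by changes of labels. A \emph{schedule}, defined in Section~\ref{sec:sched}, is a pattern of changes that produces as many passages as it uses.

In Section~\ref{sec:gamma} we construct $\gamma$, assuming that schedules exist. A schedule consists of branches of a high iterate $f^n$. It is used only over a family of arcs to which no orbit returns in fewer than $n$ steps, and elsewhere we use branches of $f$. This is why the resulting curve is invariant for $f$ itself.

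Section~\ref{sec:walks} contains some lemmas on graphs of inverse branches, and the schedules are constructed in Section~\ref{sec:constr}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}. Section~\ref{sec:open} lists what remains open.

\subsection{Notation}
We identify $S^1$ with $\R/\Z$ and write $\phi(t)=Dt$. Composition of inverse branches is denoted by juxtaposition. We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$ that does not depend on the level of the objects involved.

\section{Expanding Thurston maps as systems of contractions}\label{sec:contr}

Let $f\colon S^2\to S^2$ be an orientation-preserving branched covering of degree $d\geq2$, and let $P=\{f^n(c): c \text{ critical},\ n\geq1\}$. Then $f$ is a Thurston map if $P$ is finite. It is expanding if, for some Jordan curve $\mathcal C\supset P$, the largest diameter of a component of $S^2\setminus f^{-n}(\mathcal C)$ tends to $0$. We fix such a map until the end of Section~\ref{sec:constr}.

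We need the following facts from \cite{BM}. First, $k:=\#P\geq3$. Second, the topological entropy of $f$ is $\log d$ \cite[Chapter~17]{BM}. Third, there are a metric on $S^2$ inducing its topology and constants $\Lambda>1$, $\delta>0$, such that for connected sets $K$
\begin{equation}\label{eq:shrink}
\diam f^n(K)<\delta\quad\Longrightarrow\quad \diam K\lesssim\Lambda^{-n}.
\end{equation}
Indeed, take a visual metric with expansion factor $\Lambda$, and let $\delta$ be a Lebesgue number of the cover by $0$-flowers. Then $K$ lies in an $n$-flower, which has diameter $\lesssim\Lambda^{-n}$ \cite[Chapters~5 and~8]{BM}. Distances in $S^2$ refer to this metric.

Entropy does not increase under factor maps, and $z^D$ has entropy $\log\max\{|D|,1\}$. This proves the ``only if'' part of Theorem~\ref{thm:main}. From now on $|D|\geq d$.

\subsection{Branches}
Identify $S^2$ with $\CDach$ by a homeomorphism that takes the postcritical points $p_1,\dots,p_k$ to the $k$-th roots of unity. Let $\Theta\colon U\to S^2\setminus P$ be the universal covering and $G$ its deck group. Fix a lift $\widetilde{\D}$ of the open unit disk $\D$, and let $o\in\widetilde{\D}$ be the point over $0$.

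Let $\Delta_i$ be the open sector with vertex $0$ and angle $2\pi/k$ that is bisected by the ray through $p_i$. Let $\widetilde\Delta_i$ be the component of $\Theta^{-1}(\Delta_i\setminus\{p_i\})$ that meets $\widetilde{\D}$. Its stabilizer is generated by an element $\tau_i$, and $\tau_1,\dots,\tau_k$ generate $G$.

A \emph{branch of level $n$} is a continuous map $g\colon U\to U$ with $f^n\circ\Theta\circ g=\Theta$. The set of these is denoted by $\B^n$. Thus $\B^0=G$ and $\B^j\B^n\subset\B^{j+n}$. The set $U^n:=\Theta^{-1}(S^2\setminus f^{-n}(P))$ is connected, and $f^n\circ\Theta\colon U^n\to S^2\setminus P$ is a covering. So covering theory gives the following.
\begin{itemize}
\item Each $g\in\B^n$ is a covering $U\to U^n$. If $f^n(\Theta(y))=\Theta(x)$, then exactly one $g\in\B^n$ satisfies $g(x)=y$.
\item The right action of $G$ on $\B^n$ is transitive.
\item The left action of $G$ on $\B^n$ is free and has $d^n$ orbits. The orbit of $g$ corresponds to the point $\Theta(g(o))\in f^{-n}(0)$, which we call the \emph{site} of $g$.
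\end{itemize}
A \emph{transversal} is a subset of $\B^n$ that contains exactly one branch over each site. By the first property, every transversal $\T\subset\B^n$ satisfies
\begin{equation}\label{eq:transv}
\B^{j+n}=\B^j\T\qquad(j\geq0).
\end{equation}
In particular, a product of transversals is a transversal. By \eqref{eq:shrink} and path lifting, every point of $S^2$ is at distance $\lesssim\Lambda^{-n}$ from a site of level $n$.

\subsection{Cusps}
Fix $\kappa\in(1,\Lambda)$.

\begin{lemma}\label{lem:X}
There is a metric on $U$ inducing its topology, with completion $X$, such that the following holds.
\begin{enumerate}
\item The map $\Theta$ is $1$-Lipschitz and each $g\in\B^n$ is $\kappa^{-n}$-Lipschitz. So these maps extend to $X$.
\item For paths $\alpha$ in $U$, $\diam\alpha\to0$ uniformly as $\diam\Theta(\alpha)\to0$.
\item There is a point $c_i\in X$, called a \emph{cusp}, such that $x\to c_i$ whenever $x\in\widetilde\Delta_i$ and $\Theta(x)\to p_i$. It is fixed by $\tau_i$, and all points of $U$ close to $c_i$ lie in $\widetilde\Delta_i$.
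\item If $f^n(p_i)=p_j$, then $g(c_j)=c_i$ for some $g\in\B^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a path $\alpha$ in $U$ put
\[
\|\alpha\|:=\sup\{\kappa^n\diam\Theta(g(\alpha)): n\geq0,\ g\in\B^n\}.
\]
This is subadditive under concatenation, and so it is finite by \eqref{eq:shrink}. Clearly $\diam\Theta(\alpha)\leq\|\alpha\|$, and $\|g(\alpha)\|\leq\kappa^{-n}\|\alpha\|$ for $g\in\B^n$. Moreover $\|\alpha\|\to0$ uniformly as $\diam\Theta(\alpha)\to0$. Indeed, the terms with large $n$ are $\lesssim(\kappa/\Lambda)^n$. For fixed $n$, a connected set with small image under the finite-to-one map $f^n$ is small.

Let $\dist(x,y)$ be the infimum of $\|\alpha\|$ over all paths from $x$ to $y$. Then $\dist(x,y)$ is small if and only if $x$ and $y$ are joined by a path with small projection. So this is a metric inducing the topology of $U$, and (1), (2) hold.

The part of $\widetilde\Delta_i$ over a small punctured disk around $p_i$ is path connected and $\tau_i$-invariant. By (2) these sets shrink to a point $c_i$. A point of $U$ close to $c_i$ is joined to one of them by a path whose projection stays in $\Delta_i$. This proves (3).

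For (4) choose $x\in\widetilde\Delta_j$ and $y\in\widetilde\Delta_i$ with projections very close to $p_j$ and $p_i$, such that $f^n(\Theta(y))=\Theta(x)$. Let $g(x)=y$. Lift the segment from $\Theta(x)$ to $p_j$, starting at $x$. The lift tends to $c_j$. Its image under $g$ stays in $\widetilde\Delta_i$ and tends to $c_i$.
\end{proof}

\section{Schedules}\label{sec:sched}

\subsection{Transpositions and moves}
Let $G$ act freely on a set $V$. If $v,w\in V$ lie in different orbits, the \emph{transposition} $s_{v,w}$ is the permutation of $V$ that exchanges $\tau v$ with $\tau w$ for every $\tau\in G$ and fixes all other points.

We fix a transversal $\T\subset\B^1$. A transversal in $\B^n$ is \emph{admissible} if it is the image of $\T^n=\T\cdots\T$ under a product of transpositions.

Now let $V$ be a graph on which $G$ acts by automorphisms, and let $\Psi$ be a finite set. A \emph{configuration} is a map $\zeta\colon\Psi\to V$ whose image meets every orbit of vertices. Two configurations $\zeta,\zeta'$ differ by a \emph{move along the edge $vw$} if for each $\psi\in\Psi$ either $\zeta(\psi)=\zeta'(\psi)$, or $\{\zeta(\psi),\zeta'(\psi)\}=\{\tau v,\tau w\}$ for some $\tau\in G$.

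\begin{lemma}\label{lem:moves}
Assume that $V$ is connected, that $G$ acts freely on its vertices with $M\geq3$ orbits, and that no edge joins two vertices of the same orbit. Two configurations are connected by a finite sequence of moves in each of the following cases:
\begin{enumerate}
\item $\#\Psi=M$, and their images differ by a product of transpositions;
\item $\#\Psi>M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any permutation of a set of orbit representatives is induced by a product of transpositions. So the configurations themselves differ by such a product. It suffices to show that the group $K$ generated by the transpositions along edges contains all transpositions.

Lift a spanning tree of the quotient graph, and call its vertices $v_1,\dots,v_M$. Then $K$ induces all permutations of the $v_i$. Hence
\[
G_0:=\{\tau\in G: s_{v_i,\tau v_j}\in K\}
\]
is the same set for all pairs $i\neq j$. It contains $1$, and it is closed under inversion since $s_{v_1,\tau v_2}=s_{v_2,\tau^{-1}v_1}$. Conjugating $s_{v_1,\tau v_2}$ by $s_{v_2,\tau'v_3}$ gives $s_{v_1,\tau\tau'v_3}$, so $G_0$ is a group. If $v_i$ is adjacent to $\tau v_j$, then $\tau\in G_0$. Thus $G_0\{v_1,\dots,v_M\}$ is a union of components of $V$, and $G_0=G$.

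(2) Call an element of $\Psi$ \emph{spare} if it shares its orbit with another one. A spare element can be moved to any vertex, since the others occupy all orbits. Choose $M$ elements whose targets lie in distinct orbits, and put them in place one at a time as follows. Some orbit contains two elements, so there is a spare element that has not been placed yet. If the next element $\psi$ to be placed is not spare, move this spare element into the orbit of $\psi$. Now $\psi$ is spare and can be moved to its target. Once the $M$ elements are in place, all others are spare and can be moved to their targets.
\end{proof}

\subsection{Definition of schedules}
An \emph{order} is a bijection $\omega\colon\Z/k\to\{1,\dots,k\}$. We regard it as a periodic function on $\Z$.

\begin{definition}\label{def:sched}
Let $\Omega$ be a set of $d^n$ \emph{particles}. A \emph{schedule of level $n$ and order $\omega$ with $s$ runners} is a periodic sequence of maps $\xi_l\colon\Omega\to\B^n$, $l\geq0$, with the following properties.
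\begin{itemize}
\item[(S1)] Each $\xi_l(\Omega)$ is an admissible transversal. For all $a\in\Omega$ and $l\geq1$,
\[
\xi_{l-1}(a)(c_{\omega(l)})=\xi_l(a)(c_{\omega(l)})=:\pos_l(a).
\]
We call this point the \emph{position of $a$ at step $l$}.
\item[(S2)] There are an order $\omega^*$, an integer $N_0\geq1$, and distinct particles $a_0,\dots,a_{s-1}$, the \emph{runners}, as follows. For each $N>1$ with $N\equiv1 \pmod{N_0}$, the set $\{1,\dots,kN\}$ is divided into consecutive intervals $L_0,\dots,L_{s-1}$, whose lengths tend to infinity with $N$. There is a map $l\mapsto\hat l$ of this set to itself such that
\[
\pos_{\hat l}(a_j)=c_{\omega^*(l)}\quad\text{if } l\in L_j,
\qquad
\widehat{l+1}\geq\hat l+2\quad\text{if } l,l+1\in L_j.
\]
\item[(S3)] There are two further particles $u_0,u_1$, the \emph{carriers}, and a finite generating set $\Sigma\ni1$ of $G$, such that for each $\sigma\in\Sigma$ there is a step $l$ with $\pos_l(u_0)=\sigma\pos_l(u_1)$.
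\end{itemize}
\end{definition}

The first $kN$ steps use the cusps in the order $\omega$, repeated $N$ times. Property (S2) says that the runners, taken one after the other, visit the cusps in the order $\omega^*$, again repeated $N$ times.

\begin{prop}\label{prop:sched}
There is $\beta<d$ such that for infinitely many even $n$ the following holds. There is $s\leq\beta^n$ such that for every order $\omega$ there is a schedule of level $n$ and order $\omega$ with $s$ runners.
\end{prop}

The proof is given in Section~\ref{sec:constr}.

\section{Construction of $\gamma$}\label{sec:gamma}

Here we derive Theorem~\ref{thm:main} from Proposition~\ref{prop:sched}.

\subsection{Markers}

\begin{lemma}\label{lem:markers}
Let $1<\beta'<|D|$. There is a closed arc $B\subset S^1$ that contains, for each large $n$, at least $(\beta')^n$ pairwise disjoint closed arcs $I$ with the following properties.
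\begin{enumerate}
\item $\phi^j(I)\cap B=\emptyset$ for $0<j<n$.
\item Every arc in $S^1$ with both endpoints in $B$ is the homeomorphic image under $\phi^n$ of a subarc of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=[0.4,0.6]$ and $B=[b_0,b_1]:=D^{-m}F$, where $m$ is large and even. Put $J=[b_0,b_1+1]\subset\R$. A \emph{pullback of order $j$} is the image in $S^1$ of an interval $D^{-j}(J+i)$, $i\in\Z$. Pullbacks of order $n$ satisfy (2), and each of them meets at most two others. We construct many that lie in $B$ and satisfy (1) by taking preimages under $\phi$ one step at a time. Note that one step divides the distance from $0$ by at most $|D|$, and that any arc can be pulled back into $F$ in four steps.

Pullbacks of order $1$ overlap only in $\phi^{-1}(B)$, which is disjoint from $B$. So $B$ meets only one of them. Take another one; its length is at most $0.6$. Among its preimage arcs, one whose midpoint is closest to $1/2$ lies in $[0.1,0.9]$. Four more steps take us into $F$. For large $m$ these six pullbacks avoid $B$.

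The preimages of $F$ of order less than $m$ avoid $B$, since $0.4|D|^{1-m}>b_1$. Divide the next $n-m-6$ steps into blocks of lengths $m-1$ and $m-2$. In each block use the last four steps to return to $F$, and choose the others freely. In the final $m$ steps divide by $D$, which leads into $B$.

There are at least $(n-m-6)(m-6)/(m-2)$ free steps, each with $|D|$ choices. Among the resulting arcs we can select a third that are pairwise disjoint. This is enough if $m$ is large.
\end{proof}

Choose $n$ and $s$ as in Proposition~\ref{prop:sched}, with $n$ so large that Lemma~\ref{lem:markers} provides $3\,k!\,s$ arcs. Fix a schedule for each order. The map $\omega\mapsto\omega^*$ has a cycle. Running through it three times, we get $3\leq q\leq3\,k!$ and orders $\omega_\mu$, $\mu\in\Z/q$, with
\[
\omega_{\mu+1}=\omega_\mu^*.
\]
The schedule of order $\omega_\mu$ is called \emph{schedule $\mu$}.

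Take $qs$ of the arcs and label them $I_v$, $v\in\Z/qs$, in positive cyclic order. If $v=\mu s+j$ with $0\leq j<s$, we say that $v$ has \emph{class} $\mu$. Let $J_\mu$ be the positively oriented arc from the beginning of the first arc of class $\mu-2$ to the end of the last arc of class $\mu$. For $v$ of class $\mu$ fix an inverse branch
\[
\psi_v\colon J_\mu\to I_v
\]
of $\phi^n$. It preserves orientation, since $n$ is even.

\subsection{The times of the steps}
Let $N$ be a large integer that is allowed in (S2) for all $q$ schedules. How large it must be is specified in Section~\ref{sec:labels}. For $v=\mu s+j$ let $L_v$ and $a_v$ be the interval $L_j$ and the runner $a_j$ of schedule $\mu-1$.

\begin{lemma}\label{lem:times}
There are points $t_{\mu,1}<\dots<t_{\mu,kN}$ in $J_\mu$, for $\mu\in\Z/q$, such that
\begin{equation}\label{eq:times}
t_{\mu,l}=\psi_v(t_{\mu-1,\hat l})\in I_v\qquad\text{if $v$ has class $\mu$ and $l\in L_v$}.
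\end{equation}
Here $l\mapsto\hat l$ is the map belonging to schedule $\mu-1$.
\end{lemma}

\begin{proof}
Consider the compact set of all families $(t_{\mu,l})$ that are weakly increasing in $l$ and satisfy $t_{\mu,l}\in I_v$ for $l\in L_v$. Formula \eqref{eq:times} defines a contraction of this set into itself. Take its fixed point.

Let $j$ be the largest number of consecutive points that coincide. These lie in one arc $I_v$, and their images under $\phi^n$ coincide as well. By (S2) and monotonicity, $2j-1$ consecutive points coincide. Hence $j=1$.
\end{proof}

We call the $t_{\mu,l}$ the \emph{times}. In each $I_w$ choose a closed arc $S_w$ that begins strictly between the first two times in $I_w$ and ends strictly between the last two. If $v$ has class $\mu$, then $S_{v-2s}$, the times of class $\mu-1$, and $S_v$ lie in $J_\mu$ in this order. Define the \emph{collars}
\[
C^0_v:=\psi_v(S_{v-2s}),\qquad C^1_v:=\psi_v(S_v),
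\]
and let $A_v$ be the closed subarc of $I_v$ between them. By \eqref{eq:times}, $\inte A_v$ contains all times in $I_v$, and so it contains $S_v$. Let $A$ be the union of the $A_v$, let $C$ be the union of the collars, and put $Z=A\cup C$. Then
\begin{equation}\label{eq:Z}
\phi^n(C)\subset\inte A,\qquad Z\cap\phi^{-j}(Z)=\emptyset\quad\text{for }0<j<n.
\end{equation}

To handle step functions we split each $t\in S^1$ into two \emph{sided points} $t^-$ and $t^+$. A sided point belongs to an arc if a corresponding one-sided neighborhood does. A step function is evaluated at a sided point by taking the one-sided limit. The map $\phi$ acts on sided points and is $|D|$-to-one. Consider the set of sided points
\[
Y:=\{t: t\notin C,\ \phi^j(t)\notin Z\text{ for }0<j<n\}\supset A.
\]
We write $\inte Y$ for the set of points of $S^1$ both of whose sides lie in $Y$.

For any sided point $t$ let $r(t)$ be the least $j\geq1$ with $\phi^j(t)\in Y$, and put $R(t)=\phi^{r(t)}(t)$. By \eqref{eq:Z} we have $r(t)\leq2n$, and each $t\in Y$ is of one of three kinds:
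\begin{itemize}
\item[(a)] $\phi^n(t)\in A$ and $r(t)=n$;
\item[(b)] $\phi^n(t)\in C$ and $r(t)=2n$;
\item[(c)] $\phi^n(t)\notin Z$ and $r(t)=1$.
\end{itemize}

\subsection{The labels}\label{sec:labels}
We define a step function $t\mapsto g_t\in\B^{r(t)}$ on $Y$.

\smallskip
\emph{Kind} (c). Fix $t_*\in\inte A$. Label the $|D|$ components of $S^1\setminus\phi^{-1}(t_*)$ by elements of $\T$, using each element at least once. Let $\lambda(t)$ be the label of the sided point $t$, and put
\[
g_t:=\lambda(t).
\]
We also write $\lambda^n(t):=\lambda(t)\lambda(\phi(t))\cdots\lambda(\phi^{n-1}(t))$. On each fiber of $\phi^n$ the set of values of $\lambda^n$ is $\T^n$.

\smallskip
\emph{Kind} (a). Let $w$ have class $\mu$, and let $\xi_l,\Omega,u_0,u_1,\Sigma$ refer to schedule $\mu$. For a sided point $x\in I_w$ write $\xi_x:=\xi_l$, where $l$ is the number of times of class $\mu$ that precede $x$ in $J_\mu$. Let $\Psi_w$ be the set of the $|D|^n$ inverse branches of $\phi^n$ on $I_w$. Since $q\geq3$, we can choose a surjection $\theta_w\colon\Psi_w\to\Omega$ with
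\[
\theta_w(\psi_v)=a_v\ \text{ for $v$ of class $\mu+1$},\qquad
\theta_w^{-1}(u_0)=\{\psi_{w+2s}\},\qquad \theta_w^{-1}(u_1)=\{\psi_w\}.
\]
For $t=\psi(x)\in Y$ with $x\in A_w$ and $\psi\in\Psi_w$, put
\[
g_t:=\xi_x(\theta_w(\psi)).
\]

\smallskip
\emph{Kind} (b). These labels interpolate between the other two kinds. Let $y$ be an endpoint of a collar in $I_v$, and let $y^\circ$ be the side of $y$ that is not in the collar. Define $\eta_y\colon\Psi_v\to\B^n$ by
\[
\eta_y(\psi):=
\begin{cases}
\xi_{y^\circ}(\theta_v(\psi)), & y^\circ\in A_v,\\
\lambda^n(\psi(y^\circ)), & y^\circ\notin Z,
\end{cases}
\]
where $\xi$ is the schedule for the class of $v$. In both cases the image of $\eta_y$ is an admissible transversal.

Return to $w$ of class $\mu$, and put $v_0=w+2s$, $v_1=w$. The two collars that $\phi^n$ maps onto $S_w$ are $\psi_{v_\iota}(S_w)$, $\iota=0,1$. Let $\Psi=\Psi_{v_0}\sqcup\Psi_{v_1}$. Let $V$ be the graph with vertex set $\{0,1\}\times\B^n$ in which $(0,g)$ is joined to $(1,g\sigma)$ for each $\sigma\in\Sigma$. It is connected, since $1\in\Sigma$, $\Sigma$ generates $G$, and the right action of $G$ is transitive. With the left action of $G$ it satisfies the assumptions of Lemma~\ref{lem:moves}.

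Each of the two endpoints $x$ of $S_w$ gives a configuration
\begin{equation}\label{eq:bdry}
\psi\mapsto\bigl(\iota,\eta_{\psi_{v_\iota}(x)}(\psi)\bigr),\qquad\psi\in\Psi_{v_\iota}.
\end{equation}
By Lemma~\ref{lem:moves} these two configurations are connected by moves. As the schedules are periodic, the configurations \eqref{eq:bdry} belong to a finite set that does not depend on $N$. So the number of moves needed is bounded independently of $N$.

We make the moves one after the other, at distinct times in $S_w$. A move along an edge from $(0,g)$ to $(1,g\sigma)$ is made at a time $t_{\mu,l}$ with
\begin{equation}\label{eq:meet}
\pos_l(u_0)=\sigma\pos_l(u_1).
\end{equation}
Such steps recur periodically by (S3). So this is possible for all $w$ if $N$ is large enough, and we fix such an $N$.

We obtain a configuration $\zeta_x$ for each sided point $x\in S_w$. It changes only at times, and it is given by \eqref{eq:bdry} at the ends of $S_w$. For $t=\psi(\psi_{v_\iota}(x))$ with $x\in S_w$ and $\psi\in\Psi_{v_\iota}$, put
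\[
g_t:=g\,\xi_x(u_{\iota'}),\qquad\text{where }\zeta_x(\psi)=(\iota',g).
\]

\subsection{The invariant Peano curve}
There are finitely many labels, and each is a contraction of $X$. So
\[
\tg(t):=\lim_{j\to\infty}g_t\,g_{R(t)}\cdots g_{R^j(t)}(o),\qquad t\in Y,
\]
is a uniform limit of step functions. It is bounded and satisfies
\begin{equation}\label{eq:rec}
\tg(t)=g_t(\tg(R(t))).
\end{equation}

\begin{lemma}\label{lem:cusps}
On both sides of $t_{\mu,l}$ the value of $\tg$ is $c_{\omega_\mu(l)}$.
\end{lemma}

\begin{proof}
Let $l\in L_v$, where $v$ has class $\mu$. By \eqref{eq:times}, a side $t$ of $t_{\mu,l}$ is of kind (a), and $R(t)$ is a side of $t_{\mu-1,\hat l}$. The label $g_t$ is $\xi_{\hat l-1}(a_v)$ or $\xi_{\hat l}(a_v)$, taken from schedule $\mu-1$. By (S1) and (S2) it maps $c_{\omega_{\mu-1}(\hat l)}$ to $c_{\omega_\mu(l)}$. So by \eqref{eq:rec} the largest of the numbers $\dist(\tg(t_{\mu,l}^\pm),c_{\omega_\mu(l)})$ is at most $\kappa^{-n}$ times itself.
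\end{proof}

\begin{lemma}\label{lem:cont}
For all $t\in\inte Y$ we have $\tg(t^-)=\tg(t^+)$.
\end{lemma}

\begin{proof}
Let $e(t)=\dist(\tg(t^-),\tg(t^+))$. We show that either $e(t)=0$, or $e(t)\leq\kappa^{-1}e(t')$ for some $t'\in\inte Y$. Since $e$ is bounded, this proves the lemma. Put $y=\phi^n(t)$.

\smallskip
\emph{Case 1: $y\notin Z$.} Both sides of $t$ are of kind (c), so $\phi(t)\in\inte Y$. Also $\phi(t)\neq t_*$ by the definition of $Y$. Thus the two labels agree, and we take $t'=\phi(t)$.

\smallskip
\emph{Case 2: $y\in\inte A$.} If $y$ is not a time, the two labels agree and we take $t'=y$. If $y=t_{\mu,l}$, they are $\xi_{l-1}(a)$ and $\xi_l(a)$ for one particle $a$. By Lemma~\ref{lem:cusps} and (S1), both values $\tg(t^\pm)$ equal $\pos_l(a)$.

\smallskip
\emph{Case 3: $y\in\inte C$.} Let $x=\phi^n(y)$. If $x$ is not a time, the two labels agree and we take $t'=x$. Let $x=t_{\mu,l}$, and let $\psi$ be the inverse branch with $t=\psi(y)$. If $\zeta_{x^\pm}(\psi)=(\iota,g)$, then $\tg(t^\pm)=g(\pos_l(u_\iota))$ by Lemma~\ref{lem:cusps}. The vertices $\zeta_{x^-}(\psi)$ and $\zeta_{x^+}(\psi)$ are equal, or they are $(0,g)$ and $(1,g\sigma)$ in some order, with $\sigma$ as in \eqref{eq:meet}. Either way $e(t)=0$.

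\smallskip
\emph{Case 4: $y$ is an endpoint of a collar $C^\iota_v$.} Then $x=\phi^n(y)$ lies in $\inte A$ and is not a time. Write $t=\psi(y)$ with $\psi\in\Psi_v$. By \eqref{eq:bdry}, the side of $t$ that lies over the collar has the label $\eta_y(\psi)\,\xi_x(u_\iota)$.

Let $t^\circ$ be the other side, which lies over $y^\circ$. If $y^\circ\in A$, then $R(t^\circ)=y^\circ$ and $g_{t^\circ}=\eta_y(\psi)$. Otherwise \eqref{eq:Z} shows that $\phi^j(t^\circ)\notin Z$ for $0<j<2n$. Then $t^\circ,\dots,\phi^{n-1}(t^\circ)$ are points of $Y$ of kind (c), and the product of their labels is $\lambda^n(t^\circ)=\eta_y(\psi)$. In both situations $y^\circ$ is of kind (a) and has the label $\xi_x(u_\iota)$.

So the two values $\tg(t^\pm)$ are the images of $\tg(x^\pm)$ under the same branch, and we take $t'=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every sided point $t$ define
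\[
\gamma(t):=f^{2n-j}\bigl(\Theta(\tg(\phi^j(t)))\bigr),\qquad\text{where } 0\leq j\leq2n\text{ and }\phi^j(t)\in Y.
\]
By \eqref{eq:rec} this does not depend on $j$. Using $j=r(t)$ for $t$ and $j=r(t)-1$ for $\phi(t)$, we see that $f(\gamma(t))=\gamma(\phi(t))$.

\smallskip
\emph{Claim 1. $\gamma$ defines a continuous map on $S^1$.}

Let $t\in S^1$. If $\phi^j(t)\notin Z$ for all $0\leq j<n$, then $t\in\inte Y$. Otherwise $\phi^j(t)$ or $\phi^{j+n}(t)$ lies in $\inte A$ for some such $j$. In any case Lemma~\ref{lem:cont} gives $\gamma(t^-)=\gamma(t^+)$. Since $\gamma$ is a uniform limit of step functions, these two values are its one-sided limits at $t$. This proves the claim.

\smallskip
\emph{Claim 2. Let $x\in Y$ and $h\in\B^j$ with $j\geq2n$. Then there is $t\in Y$ with $R(t)=x$ and $h\in\B^{j-r(t)}g_t$.}

If $x\notin A$, all preimages of $x$ under $\phi$ are points of $Y$ of kind (c). Their labels exhaust $\T$, so \eqref{eq:transv} applies.

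If $x\in A_w$, use \eqref{eq:transv} to write $h=h'\xi_x(a)$ with $a\in\Omega$. Unless $x\in S_w$ and $a$ is a carrier, we take $t=\psi(x)$ with $\theta_w(\psi)=a$. Now let $x\in S_w$ and $a=u_\iota$. Since $\zeta_x$ is a configuration, the branches $g$ with $(\iota,g)\in\zeta_x(\Psi)$ include a transversal. So $h'=h''g$ for one of them, and $g\,\xi_x(u_\iota)$ is the label of a point $t$ of kind (b) with $R(t)=x$. This proves the claim.

\smallskip
\emph{Claim 3. $\gamma$ is onto.}

Fix $x\in Y$ and let $h\in\B^j$. Repeated use of Claim~2 and \eqref{eq:rec} gives $h(\tg(x))=h'(\tg(t))$ with $t\in Y$, $h'\in\B^i$, and $i<2n$. Therefore
\[
f^{4n}\bigl(\Theta(h(\tg(x)))\bigr)=f^{2n-i}(\gamma(t))\in\gamma(S^1).
\]
The point $\Theta(h(\tg(x)))$ is at distance $\lesssim\kappa^{-j}$ from the site of $h$. So these points are dense in $S^2$ as $j$ and $h$ vary, and so are their images under $f^{4n}$. Since $\gamma(S^1)$ is closed, it equals $S^2$.
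\end{proof}

\section{Some lemmas on walks}\label{sec:walks}

Let $\G^n$ be the graph with vertex set $\B^n$ that has an \emph{edge of type $i$} from $g$ to $g\tau_i$, for all $g$ and $i$. It is connected. The two ends of an edge of type $i$ agree at $c_i$, because $\tau_i(c_i)=c_i$.

Fix a path in $U$ from $o$ to $\tau_i(o)$ for each $i$. We \emph{draw} the vertex $g$ at $g(o)$, and the edge from $g$ to $g\tau_i$ as the image of this path under $g$. The quotient $\Gq^n$ of $\G^n$ by the left action of $G$ is a finite graph whose vertices are the sites. It is drawn in $S^2\setminus P$, possibly with crossings. Lifting a walk from $\Gq^n$ to $\G^n$ amounts to lifting its drawing by $\Theta$.

\begin{lemma}\label{lem:follow}
There is a bounded open set $W\subset U$ containing $o$ such that the sets $g(W)$, $g\in\B^n$, cover $U^n$, and the following holds. If a path $\alpha$ in $U^n$ starts in $g(W)$ and ends in $g'(W)$, then $g$ and $g'$ are joined by a walk that is drawn within distance $\lesssim\kappa^{-n}$ of $\alpha$. The constant does not depend on $\alpha$.
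\end{lemma}

\begin{proof}
Cover $S^2\setminus P$ by finitely many small round disks and circular sectors contained in it. Let $W$ be the union of one lift of each, chosen so that $o\in W$. It is bounded by Lemma~\ref{lem:X}~(2), and its translates cover $U$. Any two sets of the cover intersect in finitely many components, so $W$ meets only finitely many of its translates.

For $n=0$, cover $\alpha$ by a sequence of translates of $W$, from $g(W)$ to $g'(W)$, in which consecutive members intersect. The corresponding elements of $G$ are joined by walks of bounded length, which proves this case. For general $n$ write $\alpha=g(\widetilde\alpha)$, where $\widetilde\alpha$ starts in $W$. Then $\widetilde\alpha$ ends in $\sigma(W)$ for some $\sigma\in G$ with $g\sigma=g'$. Apply the case $n=0$ to $\widetilde\alpha$, and map the resulting walk by $g$.
\end{proof}

\begin{lemma}\label{lem:short}
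There are an even integer $m\geq2$, an integer $b$ with $2\leq b<d^m$, and $h\in\B^m$, such that $h$ is joined to each $\tau_i^{\pm1}h$ by a walk of length at most $b$.
\end{lemma}

\begin{proof}
Let $\nu$ be a weak limit of the normalized counting measures on $f^{-m}(0)$ along a sequence of even integers $m$. Let $Q$ be the countable set consisting of the atoms of $\nu$ and the iterated preimages of $P$. Choose $y\in U$ with $\Theta(y)\notin Q$.

Join $y$ to each $\tau_i(y)$ by a path whose projection avoids $Q$ and has $\nu$-measure zero. To find it, take a polygonal path with corners outside $Q$, and replace each side by a nearby circular arc with the same ends. All but countably many such arcs will do. Let $K\subset U$ be the union of these paths.

Choose $h\in\B^m$ with $y\in h(W)$. By Lemma~\ref{lem:follow}, $h$ is joined to $\tau_ih$ by a walk within distance $\lesssim\kappa^{-m}$ of $K$. We may assume that it has no repeated vertices. Since $\nu(\Theta(K))=0$, the number of sites this close to $\Theta(K)$ is $o(d^m)$ along our sequence. On a compact neighborhood of $K$ the fibers of $\Theta$ have bounded cardinality, and $g$ is determined by $g(o)$. So the walk has length $o(d^m)$. Translating it by $\tau_i^{-1}$ joins $\tau_i^{-1}h$ to $h$.
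\end{proof}

We fix these $m$, $b$, and $h$. Once the level $n$ is given, $i'$ denotes the index with $f^n(p_i)=p_{i'}$.

\begin{lemma}\label{lem:approx}
Let finitely many arcs in $S^2$ and $\epsilon>0$ be given. For each large multiple $n$ of $m$, one can assign to each endpoint $x$ of these arcs a site $[x]$ of level $n$, within distance $\epsilon$ of $x$, such that the following holds.
\begin{enumerate}
\item For each of the arcs, with endpoints $x,y$, there is a walk in $\Gq^n$ from $[x]$ to $[y]$ of length $\lesssim b^{n/m}$, drawn in the $\epsilon$-neighborhood of the arc.
\item If $x=p_i$, then $[x]$ is the site of a branch that maps $c_{i'}$ to $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset\B^m$ be a finite connected set of vertices that contains the walks from Lemma~\ref{lem:short} and, for each $i$, a branch as in Lemma~\ref{lem:X}~(4). Let $E^j$ be the set of $j$-fold products of elements of $E$. Since $E$ is a finite set of contractions, all $E^j$ are drawn in one bounded set.

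If $g,g'\in E^j$ are adjacent, then $gh$ and $g'h$ are joined in $gE$ by a walk of length at most $b$. Each element of $gE$ is joined to $gh$ in $gE$ by a walk of length at most $\#E$. So the graph diameters $\ell_j$ of the sets $E^j$ satisfy $\ell_{j+1}\leq b\,\ell_j+2\#E$. Hence $\ell_j\lesssim b^j$. Moreover $gE^j$ and $g\tau_iE^j$ intersect for any branch $g$, since both contain $g\tau_ih^j$.

Fix a large multiple $n_0$ of $m$. For each endpoint $x$ choose $g_x\in\B^{n_0}$ whose site is close to $x$. If $x=p_i$, take an element of $E^{n_0/m}$ that maps one of $c_1,\dots,c_k$ to $c_i$. For an arc from $x$ to $y$, join the sites of $g_x$ and $g_y$ by a path close to the arc that avoids $f^{-n_0}(P)$. Lemma~\ref{lem:follow}, applied to a lift of this path, gives a walk $g_0,\dots,g_l$ from $g_x$ to a translate of $g_y$ whose projection is close to the arc.

Let $n=n_0+jm$. The set $g_0E^j\cup\dots\cup g_lE^j$ is connected and has graph diameter $\lesssim b^j$. It is drawn within distance $\lesssim\kappa^{-n_0}$ of the walk, so its projection is $\epsilon$-close to the arc if $n_0$ is large. Let $[x]$ be the site of an element of $g_xE^j$. For $x=p_i$ this element can be chosen to map $c_{i'}$ to $c_i$.
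\end{proof}

\section{Construction of the schedules}\label{sec:constr}

We now prove Proposition~\ref{prop:sched}. The runners will travel around a tree in $\Gq^n$ that connects the postcritical points. One carrier has to go around each postcritical point, so it has to cross this tree without stopping the runners. To allow this, a piece of each leg of the tree is doubled.

\subsection{The network}
Let $\Xi$ be the plane graph with vertices $0$, $p_i/3$, $2p_i/3$, $p_i$ and the following edges, for $i=1,\dots,k$. There are the segments $[0,p_i/3]$ and $[2p_i/3,p_i]$. There are also two circular arcs in $\D\cap\Delta_i$ from $p_i/3$ to $2p_i/3$, one on each side of the radius, numbered $0$ and $1$. Let $\Xi^\iota$ be the tree formed by the segments and the circular arcs numbered $\iota$.

Choose arcs $\chi_i^0,\chi_i^1$ from $\infty$ to $p_i/2$ that run through $\Delta_i$ on opposite sides of the ray through $p_i$, such that $\chi_i^\iota\cap\Xi^\iota=\emptyset$. Together they form a loop around $p_i$. These $k$ loops generate $\pi_1(S^2\setminus P,\infty)$.

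Cut each edge of $\Xi$ into three arcs. Apply Lemma~\ref{lem:approx} to these arcs and to the $\chi_i^\iota$, with $\epsilon$ small and $n$ a large multiple of $m$. For a vertex $z$ of $\Xi$ let $K_z$ be the union of the walks along the arcs that end at $z$. The graphs $K_z$ are connected and pairwise disjoint. The walks along the middle arcs are pairwise disjoint as well. The one that belongs to an edge $zz'$ meets $K_z$ and $K_{z'}$, but no other of these graphs. It contains a simple path that joins them and meets them only in its ends.

Keep these paths. Replace each $K_z$ by a minimal subtree that contains their ends in $K_z$, and also $[p_i]$ if $z=p_i$. The result is a subgraph $H\subset\Gq^n$. It consists of the following parts, which meet only as stated:
\begin{itemize}
\item a tree, the \emph{hub}, with $k$ distinct leaves $y_1,\dots,y_k$;
\item for each $i$ two simple paths from $y_i$ to a site $z_i$, the \emph{lanes} $0$ and $1$;
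\item for each $i$ a simple path, the \emph{spur}, from $z_i$ to the \emph{terminal} $[p_i]\neq z_i$.
\end{itemize}
Let $H^\iota$ be the tree formed by the hub, the spurs, and the lanes numbered $\iota$. Let $s$ be the number of vertices of $H$. Then $s\lesssim b^{n/m}$. So $s\leq\beta^n$ for large $n$, if we fix $\beta$ with $b^{1/m}<\beta<d$. Note that $n$ is even.

The hub and the lanes are drawn in $\D$, so they lift to $\widetilde{\D}$. We extend this lift along the spurs and obtain a subgraph $\widetilde H\subset\G^n$ that projects isomorphically onto $H$. The $i$-th spur is drawn in $\Delta_i$, so its lift is drawn in $\widetilde\Delta_i$. By Lemma~\ref{lem:X}~(3), the branch from Lemma~\ref{lem:approx}~(2) is also drawn in $\widetilde\Delta_i$ when $n$ is large. It therefore differs from the end of the lifted spur by a power of $\tau_i$ on the left. Thus
\begin{equation}\label{eq:terminal}
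\text{the vertex of $\widetilde H$ over $[p_i]$ maps $c_{i'}$ to $c_i$.}
\end{equation}

Deleting closed subwalks from the walk along $\chi_i^\iota$ gives a simple path $Q_i^\iota$ from $[\infty]$ to $[p_i/2]$. It is disjoint from $H^\iota$, and its ends are not in $H$. The deletion does not change the homotopy class, since the walk is drawn in a simply connected neighborhood of $\chi_i^\iota$ in $S^2\setminus P$.

Fix a branch $g_0$ over $[\infty]$. Lift the path $Q_i^0$ followed by the reverse of $Q_i^1$, starting at $g_0$. The lift ends at a branch $\sigma_ig_0$, and
\[
\Sigma:=\{1,\sigma_1,\dots,\sigma_k\}
\]
generates $G$. Let $g_1$ be a neighbor of $g_0$ over a different site. This site is close to $\infty$, so it is not in $H$ and differs from the sites $[p_i/2]$.

There is an admissible transversal that contains $g_0$, $g_1$, and all vertices of $\widetilde H$. To obtain it, start with $\T^n$. For each of the required branches $g$ in turn apply $s_{g,g'}$, where $g'$ is the current element over $[p_1/2]$. This puts $g$ into the transversal, and it changes nothing over sites other than those of $g$ and $g'$.

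Let $\xi_0$ be a bijection from $\Omega$ onto this transversal. The particles on $\widetilde H$ are the runners. The particles at $g_0,g_1$ are the carriers $u_0,u_1$.

\subsection{Firing edges}
Fix an order $\omega$. To \emph{fire} an edge of $\Gq^n$ with distinct ends means to apply to all particles the transposition $s_{g,g'}$, where $g,g'$ are the ends of a lift of the edge. Firing an edge of type $i$ does not change the value at $c_i$ of the branch of any particle. We also attach to each terminal $[p_i]$ a dummy loop of type $i'$, and count it as an edge of the spur. Firing it moves nothing, but \emph{records a visit to $c_i$} for the particle at that terminal.

Give each edge of type $\omega(l)$ a \emph{phase} in $\R/\Z$ within $1/(4k)$ of $l/k$, in such a way that all phases are distinct. An edge will be fired only at real moments that are congruent to its phase. We start from $\xi_0$ at the moment $1/(2k)$, and let $\xi_l$ be the state at the moment $(l+\frac12)/k$. Then (S1) holds, no matter which firings we choose.

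\begin{lemma}\label{lem:T}
If $n$ is large, the phases of the edges $e$ of $H$ have real representatives $T(e)$ with the following properties.
\begin{enumerate}
\item If $e,e'$ have a common vertex, then $|T(e)-T(e')|<1$.
\item At each of the vertices $y_i,z_i$, the two lane edges have larger values of $T$ than the third edge.
\end{enumerate}
\end{lemma}

\begin{proof}
On the hub and the spurs take $T\in[0,1)$. Consider a lane with edges $e_1,\dots,e_r$. The two conditions at its ends prescribe $T(e_1),T(e_r)\in(0,2)$. Let $\delta_j\in(0,1)$ be congruent to the phase of $e_{j+1}$ minus the phase of $e_j$. We are free to let $T(e_{j+1})-T(e_j)$ be $\delta_j$ or $\delta_j-1$. So we can reach the prescribed value of $T(e_r)-T(e_1)$, provided that
\[
\sum_j\delta_j\geq2\quad\text{and}\quad\sum_j(1-\delta_j)\geq2.
\]
If $e_j$ and $e_{j+1}$ have different types, then $\delta_j$ and $1-\delta_j$ are at least $1/(2k)$. So it suffices that the type changes at least $4k$ times along the lane.

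A walk whose edges all have type $i$ lifts to branches that agree at $c_i$. Its sites therefore form a set of diameter $\lesssim\kappa^{-n}$. The distance between the ends of a lane is bounded below independently of $n$. So the number of changes of type tends to infinity with $n$.
\end{proof}

Let $\iota\colon\Z\to\{0,1\}$ be a periodic sequence that consists of long runs of zeros and long runs of ones. For each $j\in\Z$, \emph{wave $j$} fires every edge $e$ of $H^{\iota(j)}$ at the moment $T(e)+j$. Firings before the start are ignored.

There is one further kind of firing. If the runs are long, then for $\iota=0,1$ there are long intervals during which the waves fire only edges of $H^\iota$. In such an interval we can \emph{use} the path $Q_i^\iota$. This means that we fire its edges $e_1,\dots,e_r$ in the sequence $e_1,\dots,e_{r-1},e_r,e_{r-1},\dots,e_1$. These firings commute with those of the waves, since $Q_i^\iota$ is disjoint from $H^\iota$. Their product is the transposition that exchanges the two ends of each lift of $Q_i^\iota$. In particular, every runner that is displaced is back at its branch before a wave touches its site again.

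For $i=1,\dots,k$ in turn we use
\[
Q_i^0,\quad Q_i^1,\quad Q_i^1,\quad Q_i^0,
\]
pausing for at least $k$ full steps before each use. We repeat this periodically, with a period that is a multiple of the period of the sequence $\iota$. After one such period the runners have been permuted on $\widetilde H$, and all other particles are back at their branches. So there is $N_0$ such that both the firings and the sequence $(\xi_l)$ repeat after $kN_0$ steps.

\subsection{Properties (S2) and (S3)}

\begin{proof}[Proof of Proposition~\ref{prop:sched}]
The graph $H$, and hence $s$, does not depend on $\omega$. We have seen that $s\leq\beta^n$ and that (S1) holds.

\smallskip
(S3) Let $j$ be the type of an edge between $g_0$ and $g_1$, so that $g_0(c_j)=g_1(c_j)$. During each pause $u_1$ is at $g_1$. The carrier $u_0$ is at $g_0$ during the first pause, and it is at $\sigma_ig_0$ between the two uses of $Q_i^1$. Each pause contains a step $l$ with $\omega(l)=j$. This gives $\pos_l(u_0)=\sigma\pos_l(u_1)$ for $\sigma=1$ and for $\sigma=\sigma_i$.

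\smallskip
(S2) To follow the visits of the runners we may ignore the uses of the paths $Q_i^\iota$. By Lemma~\ref{lem:T}~(1), at each vertex of $H$ all firings of one wave come before those of any later wave. So at a vertex other than $y_i,z_i$ the edges are fired in a fixed cyclic order. At $y_i$ and $z_i$, by Lemma~\ref{lem:T}~(2), firings of the third edge alternate with firings of a lane edge. Every edge of $H$ is fired infinitely often.

A runner that arrives at a vertex leaves it along the next edge that is fired there. In particular, a runner that enters a lane follows it to its other end, and then leaves along the third edge. Replace each pair of lanes by a single edge, and disregard the dummy loops. We get a tree with a cyclic order at each vertex, that is, a plane tree. Every runner follows the contour of this tree, which is a single circuit passing each leaf once. Each time a runner passes a terminal, exactly one visit is recorded. Hence there is an order $\omega^*$ such that the visits of every runner follow $\omega^*$ cyclically, and every runner makes infinitely many visits.

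If a visit of $a$ to $c_i$ is recorded at step $l$, then $\omega(l)=i'$, and $\pos_l(a)=c_i$ by \eqref{eq:terminal}. The points $\pos_l(a)$ and $\pos_{l+1}(a)$ are images of cusps under the same branch $\xi_l(a)$, so their distance is $\lesssim\kappa^{-n}$. For large $n$, consecutive visits of one runner are therefore more than $k$ steps apart. On the other hand, in any $k$ consecutive steps exactly one visit to each cusp is recorded.

Let $N>1$ and $N\equiv1\pmod{N_0}$. By periodicity, in the first $k(N-1)$ steps each runner goes through $\omega^*$ a whole number of times, and this number tends to infinity with $N$. In the next $k$ steps, $k$ different runners make one more visit each, one to every cusp.

For $i=1,\dots,k$ let the $i$-th \emph{group} consist of the runners whose first visit is to $c_{\omega^*(i)}$. Each group contains exactly one runner that makes an extra visit. List the runners group by group as $a_0,\dots,a_{s-1}$, putting this runner last in its group. Now write down the visits of $a_0$ in the first $kN$ steps, then those of $a_1$, and so on. This list has $kN$ entries, and its $l$-th entry is a visit to $c_{\omega^*(l)}$. Let $L_j$ be the set of indices of the entries that belong to $a_j$, and let $\hat l$ be the step at which the $l$-th entry is recorded. Then (S2) holds.
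\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An example}\label{sec:example}

The obstruction in Theorem~\ref{thm:example} is a Cremer point. This is analogous to the theorem of Douady and Sullivan that the Julia set of a polynomial with a Cremer point is not locally connected, see \cite[\S18]{Mi06}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose $\lambda$ with $|\lambda|=1$, not a root of unity, such that $\liminf_{j}|\lambda^j-1|^{1/2^j}=0$. The quadratic map
\[
f(z)=z\,\frac{z+\lambda}{\lambda z+1}
\]
has fixed points with multiplier $\lambda$ at $0$ and at $\infty$. By Cremer's theorem \cite[Theorem~11.2]{Mi06} they are not linearizable.

Shishikura \cite{Sh} showed that for a quadratic rational map the number of non-repelling cycles, plus twice the number of cycles of Herman rings, is at most $2$. So $f$ has no periodic Fatou component. Every Fatou component is eventually periodic by Sullivan's theorem \cite{Su}. Hence the Julia set of $f$ is $\CDach$.

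Suppose that $F=f^n$ satisfies $F\circ\gamma=\gamma\circ\phi$, where $\gamma$ is a Peano curve and $\phi(t)=Dt$ with $|D|\geq2$. Let $K=\gamma^{-1}(0)$. Then $\phi^{-1}(K)$ is the disjoint union of $K$ and the compact set $\gamma^{-1}(F^{-1}(0)\setminus\{0\})$. So for $t$ close to $K$
\[
\dist(\phi(t),K)=|D|\dist(t,\phi^{-1}(K))=|D|\dist(t,K).
\]
Put $u(z)=\max\{\dist(t,K):\gamma(t)=z\}$. By compactness, $u(z)\to0$ if and only if $z\to0$. Thus $u(F(z))\geq2u(z)$ for $z$ near $0$.

Let $g$ be the local inverse of $F$ that fixes $0$. For small $\epsilon$ it is defined on the neighborhood $\{u<\epsilon\}$ of $0$, and satisfies $u\circ g\leq u/2$ there. So the iterates of $g$ converge to $0$ uniformly near $0$. Cauchy's estimate gives $|g'(0)|<1$, which contradicts $|\lambda|=1$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

Because his curves do not cross themselves, Meyer could deduce that all high iterates of an expanding Thurston map without periodic critical points are matings \cite{Me09}. Our labels reconnect lifts with no regard to their cyclic order, so Theorem~\ref{thm:main} does not give this conclusion for $f$ itself. It does show that the absence of a semi-conjugacy from $z^d$ can never be the reason why such a map fails to be a mating.

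\begin{problem}
Can the curve in Theorem~\ref{thm:main}, for $D=d$, always be chosen to be a uniform limit of Jordan curves?
\end{problem}

By Theorem~\ref{thm:example}, postcritical finiteness cannot simply be dropped for rational maps with Julia set $\CDach$. It might be possible to replace it by a shrinking condition. Our proof does not cover this, since it needs $G$ to be generated by the stabilizers of finitely many cusps.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every branched covering of $S^2$ that satisfies \eqref{eq:shrink}, whether or not it is postcritically finite?
\end{problem}

\end{document}
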